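\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cmu}{\mathcal{C}_\mu}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\strong}{\leqslant}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\sol}{sol}

\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{notation}[lemma]{Notation}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{A restricted trichotomy for Hrushovski's strongly minimal sets}
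\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\D$ be Hrushovski's strongly minimal set, built from a symmetric $k$-ary relation and any admissible multiplicity function. Hasson and Mermelstein showed that the non-collapsed construction has reducts of a higher geometrical arity, and asked whether $\D$ is geometrically prime. We show that every strongly minimal structure interpretable in $\D$ is either disintegrated or interprets $\D$. So $\D$ is geometrically prime, and no countable list of structures can take the place of fields in Zilber's conjecture. The proof recovers the relation of $\D$ by counting the solutions of long cycles of plane curves.
\end{abstract}
\maketitle

\section{Introduction}

Zilber conjectured that a strongly minimal set which is not locally modular interprets an algebraically closed field. Hrushovski's counterexamples \cite{Hr93} and fusions \cite{Hr92} left the subject without even a conjectural classification, see \cite{Has}. One part of the picture has survived. By work of Rabinovich \cite{Rab}, Castle \cite{Cas}, and Castle, Hasson and Ye \cite{CHY}, a non-locally modular strongly minimal structure interpretable in an algebraically closed field interprets that field. Thus fields are minimal, under interpretability, among the non-locally modular strongly minimal sets.

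Hasson and Mermelstein \cite{HM13} proposed to look for other building blocks of this kind. They call a strongly minimal theory $T$ \emph{geometrically prime} if $T$ is interpretable in every strongly minimal theory which is interpretable in $T$ and has the same geometry. Their examples are the classical ones: pure sets, vector spaces and algebraically closed fields. They asked whether there are others, in particular whether Hrushovski's strongly minimal sets are prime, and set as a goal the classification of the reducts of these sets.

The results obtained there concern the non-collapsed construction $\mathbb M_k$ with one $k$-ary relation, which turned out to have many reducts. In \cite{HM17} it is shown that a reduct of $\mathbb M_3$ can have the geometry of $\mathbb M_4$, and the same phenomenon is anticipated for strongly minimal theories.

We show that Hrushovski's strongly minimal sets behave, in this respect, like fields. Let $k\ge 3$, let $T_\mu$ be the strongly minimal theory obtained from a symmetric $k$-ary relation $R$ and a multiplicity function $\mu$ (see Section \ref{prelim}), and let $\D$ be a large saturated model of $T_\mu$. Interpretations may use finitely many parameters.

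\begin{introthm}
Let $\N$ be a strongly minimal structure interpretable in $\D$, with universe $X$. If $\N$ is not disintegrated, then:
\begin{enumerate}
\item $X$ has Morley rank $1$ in $\D$.
\item $\N$ interprets $\D$. More precisely, there are a set $V$ definable in $\N^{eq}$ and a $\D$-definable bijection $V\to\D$ under which $R$ becomes $\N$-definable.
\item There is an $\N$-definable equivalence relation $\sim$ on $X$, with finite classes, such that every $\D$-definable relation on $X/{\sim}$ is $\N$-definable. The geometries of $\N$ and $\D$ are locally isomorphic.
\end{enumerate}
\end{introthm}

Here two geometries are locally isomorphic if they become isomorphic after localising at finite sets. Item (3) describes the non-disintegrated reducts of $\D$ up to parameters and finite covers; compare \cite{CH} for fields. The theorem has the following consequences.

\begin{introcor}
\begin{enumerate}
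\item[(a)] $T_\mu$ is geometrically prime. In fact, every structure interpretable in $\D$ which is not one-based interprets $\D$.
\item[(b)] For $k'\ge3$ different from $k$, no strongly minimal theory interpretable in $T_\mu$ has a geometry locally isomorphic to that of $\mathbb M_{k'}$.
\item[(c)] The non-locally modular strongly minimal theories, ordered by interpretability, have $2^{\aleph_0}$ pairwise incomparable minimal elements. There is no countable list of non-disintegrated strongly minimal theories such that every non-locally modular strongly minimal theory interprets one of them.
\end{enumerate}
\end{introcor}

By (b), the theorem of \cite{HM17} has no analogue for $\D$. We do not exclude an analogue for other strongly minimal theories.

The proof rests on one feature of the collapse. The function $\mu$ bounds the number of \emph{induced} copies of a configuration, so a copy carrying one additional edge is not counted. Suppose $\N$ counts the fixed points of a long composition of plane curves. An additional edge between distant parts of one solution is invisible to each curve separately, so this solution is still there, and it comes on top of the usual ones. In this way $\N$ detects edges.

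Detecting hidden structure through a change in the number of intersection points goes back to \cite{Rab} and \cite{HZ}, where the number drops because of tangency. From \cite{Cas} we take the notion of a coherent tuple, and the idea of excluding higher dimensional universes by finding an $\N$-definable locus of codimension one. Step 1 in the proof of Proposition \ref{jump} adapts the amalgamation argument of \cite{Hr93}.

We treat only one symmetric relation, as in \cite{Zie} and the one-relation case of \cite{EF2}. We leave the following open.

\begin{question}
Is there a similar description of the strongly minimal structures interpretable in the construction with a non-symmetric relation, or in the fusion of two algebraically closed fields?
\end{question}

\subsection{Preliminaries}\label{prelim}

A \emph{hypergraph} is a set of \emph{vertices} with a collection $R$ of $k$-element subsets, its \emph{edges}. Subsets carry the induced structure. For $B$ finite, $\delta_0(B/A)$ is $|B\setminus A|$ minus the number of edges contained in $A\cup B$ but not in $A$, and $\delta_0(B)=\delta_0(B/\emptyset)$. Write $A\strong W$ if $\delta_0(B/A)\ge0$ for all finite $B\subseteq W$. We use submodularity of $\delta_0$ freely.

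A finite non-empty $C$, disjoint from $A$, is \emph{primitive} over $A$ if $\delta_0(C/A)=0$ and $\delta_0(C'/A)>0$ for all non-empty proper $C'\subset C$. In that case, for non-empty $C'\subseteq C$,
\begin{equation}\label{prim}
\delta_0\bigl(C'/A\cup(C\setminus C')\bigr)\le 0,\quad\text{with strict inequality if } C'\ne C.
\end{equation}
We call $(F,C)$ a \emph{minimal pair} if $C$ is primitive over the finite set $F$ and every vertex of $F$ lies on an edge of $F\cup C$ that meets $C$. A \emph{copy} of $C$ over $F$ is a set $C'$, disjoint from $F$, with $F\cup C'$ isomorphic to $F\cup C$ over $F$.

Fix a function $\mu$ from isomorphism types of minimal pairs to $\mathbb N$ with $\mu(F,C)\ge\delta_0(F)$. Let $\Cmu$ be the class of hypergraphs $W$ with $\emptyset\strong W$ that contain, for each minimal pair $(F,C)$ in $W$, at most $\mu(F,C)$ pairwise disjoint copies of $C$ over $F$. The theory of the generic structure of the finite members of $\Cmu$ is $T_\mu$. The following is due to Hrushovski \cite{Hr93}; see also \cite{Zie} and \cite[\S2]{EF2}. The statements for infinite sets follow from those for finite sets by compactness.

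\begin{fact}\label{hru}
$T_\mu$ is strongly minimal and interprets no infinite group, and $\D\in\Cmu$. The dimension of a finite $A\subseteq \D$ is $\min\{\delta_0(B):A\subseteq B\subseteq\D\}$. Isomorphisms between countable subsets $S,S'\strong\D$ are elementary. If $S\strong\D$ is countable, $S\strong W\in\Cmu$ and $W\setminus S$ is finite, then $W$ embeds in $\D$ over $S$ with image $W'\strong\D$.
\end{fact}

\begin{observation}\label{copies}
\begin{enumerate}
\item If $F\subseteq S\strong W$, then a copy over $F$ in $W$ is contained in $S$ or disjoint from $S$. Disjoint copies use distinct edges through any given vertex of $F$.
\item There is $\mu_e\ge k-1$ such that any $k-1$ distinct vertices of $\D$ lie in exactly $\mu_e$ edges.
\end{enumerate}
\end{observation}

\begin{proof}
Item (1) follows from \eqref{prim} and the definitions. For (2), let $\mu_e$ be the value of $\mu$ on a single edge over $k-1$ of its vertices. Suppose $\bar y$ lies in fewer edges, all contained in a finite $S\strong\D$. Add to $S$ a vertex $w$ and the edge $\bar yw$. Over a base containing $w$ there is at most one copy in any disjoint family, and if there is one then the base has $\delta_0\ge1$. Over a base in $S$ the only new copy is $\{w\}$, over $\bar y$. So the extension is in $\Cmu$, and embeds in $\D$ over $S$, a contradiction.
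\end{proof}

From now on $\N$ is as in the theorem. A locally modular strongly minimal set which is not disintegrated interprets an infinite group \cite{Hr87}. Hence $\N$ is not locally modular. Fix a countable $M\prec\D$ over which $\N$ is defined. We name the elements of $M$ in $\D$, and those of $X(M)$ in $\N$.

\begin{notation}
Unless stated otherwise, sets of vertices are disjoint from $M$. An \emph{edge of} $A$ is an edge contained in $M\cup A$ but not in $M$. We put $\delta(B/A)=\delta_0(B/M\cup A)$ and $\delta(B)=\delta(B/\emptyset)$, and ``primitive over $A$'' means primitive over $M\cup A$. A set $A$ is \emph{strong} if $M\cup A\strong \D$, and $\cl(A)$ is the least strong set containing $A$.

Dimension $d$, algebraic closure, types and independence refer to $\D^{eq}$ over $M$. When $\acl(x)$ is used as a set of vertices we mean its vertices outside $M$. The corresponding notions of $\N^{eq}$ are marked by $\N$, and $\rk$ is Morley rank in $\N^{eq}$. We let $s$ be the Morley rank of $X$ in $\D$.
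\end{notation}

Every non-empty set has $\delta\ge d\ge1$. An edge of dimension $k-1$ is \emph{generic}. Generic edges exist, are strong, and all have the same type.

\begin{observation}\label{free}
If strong sets $A,B$ are independent over a strong $C\subseteq A\cap B$, then $A\cup B$ is strong, and each of its edges is an edge of $A$ or of $B$. This applies in particular if $B\subseteq\acl(A\cap B)$.
\end{observation}

Indeed, for finite sets $d(A\cup B)=\delta(A)+\delta(B)-\delta(C)\ge\delta(A)+\delta(B)-\delta(A\cap B)\ge\delta(A\cup B)$, so equality holds throughout. The general case follows by taking unions.

Both structures have weak elimination of imaginaries. So $d(x/y)\le s\cdot\rk(x/y)$ for tuples from $\N^{eq}$. Every $\N$-type over $y$ has a realisation with equality: choose an $\N$-basis generic in $X$ in the sense of $\D$. Call $x$ \emph{coherent} if $d(x)=s\cdot \rk(x)$. By additivity, all tuples from $\acl_\N(x)$ are then coherent, and the two notions of independence agree on them. The coherent realisations of a given $\N$-type have only finitely many types in $\D$, since they have maximal dimension in a definable set.

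In Section \ref{construction} we introduce cycles of curves and show that an additional edge produces an additional solution. In Section \ref{recover} we deduce that $s=1$, prove a converse, and recover first the vertices and then the edges of $\D$.

\section{The necklace construction}\label{construction}

\begin{definition}
A \emph{family of curves} is a complete $\N$-type $r(a,x,y)$, with $x,y\in X$, such that $m:=\rk(a)\ge2$, $\rk(x/a)=\rk(y/a)=\rk(x,y/a)=1$, and $a$ is $\N$-algebraic over the canonical base of $\stp_\N(x,y/a)$. Its realisations are \emph{links}.
\end{definition}

Such a family exists because $\N$ is not locally modular \cite[Chapter 2]{Pil}. We fix one throughout this section. In a link, $x$ and $y$ are $\N$-independent and $\rk(a/x,y)=m-1$. By the condition on canonical bases,
\begin{equation}\label{cb}
\rk(x,y/a,b)=\rk(x,y/b)=1\implies a\in\acl_\N(b).
\end{equation}

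\begin{definition}
A \emph{necklace} of length $n\ge4k$ is a tuple $\nu=(\bar a,\bar p)$, indexed by $\mathbb Z/n$, such that each $(a_l,p_{l-1},p_l)$ is a link. We then call $\bar p$ a \emph{solution} of $\bar a$, and write $\sol(\bar a)$ for the number of solutions. The necklace is \emph{regular} if $\rk(\bar a/\bar p)=n(m-1)$.
\end{definition}

The number $\sol(\bar a)$ depends only on the $\N$-type of $\bar a$. Every necklace has rank at most $nm$, with equality precisely when it is regular and $\rk(\bar p)=n$. So if the $a_l$ are $\N$-independent, then all solutions are $\N$-algebraic over $\bar a$. By compactness and stationarity their number is finite and depends only on $n$. We denote it by $\sol_n$. Write $\bar a_{\ne i}$ for $\bar a$ with $a_i$ omitted.

\begin{lemma}\label{ranks}
Let $(\bar a,\bar p)$ be a regular necklace.
\begin{enumerate}
\item If $\rk(\bar p)=n$ then $\rk(\bar a)=nm$.
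\item If $\rk(\bar p)=n-1$ then $\bar p\in\acl_\N(\bar a_{\ne i})$ for every $i$, and $\rk(\bar a)=nm-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $a_I=(a_i)_{i\in I}$ is $\N$-independent, and $a_l$, with $l\notin I$, depends on it. Put $\pi=(p_{l-1},p_l)$. By regularity $\rk(a_l/a_I)=m-1=\rk(a_l/a_I,\pi)$. So $\rk(\pi/a_I)=\rk(\pi/a_I,a_l)\le1$, and by \eqref{cb} this rank is $0$.

The links in $I$ divide the points into $n-|I|$ arcs, and the points of one arc are interalgebraic over $a_I$. Moreover $\rk(\bar p/a_I)=\rk(\bar p)-|I|$. In case (1) no arc is algebraic over $a_I$, a contradiction. In case (2) at most one is, so $p_{l-1}$ and $p_l$ lie in the same arc and $I\cup\{l\}=\mathbb Z/n$.

By induction, $\bar a$ is independent in case (1), and each $\bar a_{\ne i}$ is independent in case (2). In case (2) this gives $\rk(\bar p/\bar a_{\ne i})=0$, whence $\rk(\bar a)=\rk(\bar a,\bar p)=nm-1$.
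\end{proof}

We now look at necklaces from the side of $\D$. To every coherent link we attach finite strong sets
\[
A(a)\subseteq\acl(a),\qquad P(x)\subseteq\acl(x),\qquad P(y)\subseteq\acl(y),\qquad Q(a,x,y)\subseteq\acl(a,x),
\]
equivariantly under $\mathrm{Aut}(\D/M)$. We require that $a$, $x$ and $y$ be definable over $A(a)$, $P(x)$ and $P(y)$ respectively, and that $Q=Q(a,x,y)$ satisfy
\[
Q\cap\acl(a)=A(a),\qquad Q\cap\acl(x)=P(x),\qquad Q\cap\acl(y)=P(y).
\]
To obtain these sets, first choose $A$ and $P$ by weak elimination of imaginaries, closing under conjugation and $\cl$, and let $Q$ be the closure of their union. Then enlarge $P(x)$ to the closure of the union of all the sets $Q\cap\acl(x)$, as $Q$ ranges over the coherent links with endpoint $x$. This union is finite, since coherent links have finitely many types. Do the same for $A(a)$, and add the enlarged sets to $Q$. The requirements now hold, because $a,x,y$ are pairwise independent.

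Let $\Delta$ be twice the maximum, over all these $Q$, of the number of vertices plus the number of edges. For a necklace with coherent links write $A_l=A(a_l)$, $P_l=P(p_l)$, $Q_l=Q(a_l,p_{l-1},p_l)$ and $A=\bigcup_l A_l$. Its \emph{support} is $U=\bigcup_l Q_l$.

\begin{definition}
A necklace is \emph{generic} if $d(\bar a,\bar p)=nms$. Let $J$ be a set of $k$ indices at mutual cyclic distance at least $4$. A necklace is \emph{almost generic} at $J$ if its links are coherent, $d(\bar a/\bar p)=n(m-1)s$, the points outside $J$ have dimension $(n-k)s$ over $p_J$, and any $k-1$ of the points $p_j$, $j\in J$, are independent. A \emph{chord} is an edge with one vertex in each $P_j$, $j\in J$.
\end{definition}

A generic necklace is coherent, and almost generic at every $J$. By Lemma \ref{ranks}, $d(\bar a)=nms$ for such a necklace, so every solution of $\bar a$ gives a generic necklace.

\begin{lemma}\label{support}
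In an almost generic necklace $Q_l\cap Q_{l+1}=P_l$, non-consecutive $Q_l$ are disjoint, and every edge of $U$ is an edge of some $Q_l$ or a chord. The set $U\cup\cl(\bigcup_l P_l)$ is strong.
\end{lemma}

\begin{proof}
Over the strong set $P_{l-1}\cup P_l$, the set $Q_l$ is independent from $\bar p$ and all the other $Q_i$. This gives the last assertion by Observation \ref{free}. It also gives $Q_l\cap Q_i\subseteq\acl(p_{l-1},p_l)\cap\acl(p_{i-1},p_i)$. The points involved are independent, as at most two of them have index in $J$. This proves the assertions on intersections.

For $j\in J$ the points other than $p_j$ are independent. So, by Observation \ref{free}, every edge of $\bigcup_{l\ne j,j+1}Q_l$ is an edge of some $Q_l$. Any other edge of $U$ therefore has a vertex $w_j\in Q_j\cup Q_{j+1}$ for each $j\in J$, and these are all its vertices. Now $w_j$ is algebraic over the other $k-1$, and is independent from them over $p_j$. Hence $w_j\in\acl(p_j)$, so $w_j\in P_j$.
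\end{proof}

It follows that $\delta(U)$ is $nms$ minus the number of chords. So a generic necklace has no chords, its sets $A$ and $U$ are strong, and $\delta(U/A)=0$.

\begin{definition}
A \emph{layer} of a generic necklace is a set $B\subseteq U$ which is primitive over some strong $S$ with $A\subseteq S\subseteq U$. Let $\sigma_n$ be the largest size of a layer of a generic necklace of length $n$.
\end{definition}

\begin{lemma}\label{long}
A layer over $S=A$ meets every $P_l$. In particular $\sigma_n\ge n$.
\end{lemma}

\begin{proof}
We have $0=\delta(B/A)=\sum_l\delta\bigl(B\cap Q_l/A_l\cup(B\cap P_{l-1})\bigr)$. Each term is non-negative, because $A_l\cup P_{l-1}$ is strong, so each is $0$. If $B$ misses $P_{l-1}$, then $B\cap Q_l\subseteq\acl(a_l)$, so $B$ misses $Q_l$, and hence $P_l$. Going round the necklace we would get $B=\emptyset$.
\end{proof}

In the support of a generic necklace, the vertices of $Q_l\setminus P_{l-1}$ have \emph{position} $l$. A \emph{path} is a sequence of vertices outside $M$ in which consecutive ones lie on a common edge. A step of a path changes the position by at most $1$, and a step between positions $l$ and $l+1$ uses a vertex of $P_l$. The sets $P_l$ are independent. Hence a connected set with two vertices whose positions are at distance $\rho$ has dimension at least $\rho$.

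\begin{observation}\label{window}
Let $w\in Y\subseteq U$, let $\EE$ be a set of edges of $U$, and let $\rho\ge1$. Let $Z$ consist of the vertices reached from $w$ by $\EE$-paths in $Y$ whose positions stay within distance $\rho$ of that of $w$. Then $|Z|\le(2\rho+1)\Delta$, and at most $2\Delta$ edges from $\EE$ meet both $Z$ and $Y\setminus Z$. If there is such an edge, then $\delta(Z)\ge\rho$.
\end{observation}

Indeed, such an edge joins a vertex at distance $\rho$ to one at distance $\rho+1$, so it belongs to one of two fixed sets $Q_l$.

\begin{lemma}\label{align}
There is a constant $c_1$, independent of $n$, with the following property. If $U,U'$ are the supports of generic necklaces with the same $\bar a$, and $w\in U\cap U'$, then the positions of $w$ in $U$ and in $U'$ are at distance at most $c_1$.
\end{lemma}

\begin{proof}
The set $Y=U\cap U'$ is strong, contains $A$, and has $\delta(Y/A)=0$. Apply Observation \ref{window} in $U$, with $\EE$ the edges of $Y$ and $\rho=2\Delta+1$. It gives $\delta(Z/Y\setminus Z)>0$. If $Z$ missed $A$, we would have $\delta(Z/Y\setminus Z)=-\delta(Y\setminus Z/A)\le0$. So $w$ is joined to some $A_l$ by a path in $Y$ of length at most $(2\rho+1)\Delta$. This is a path in both supports, and $A_l$ has position $l$ in both.
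\end{proof}

\begin{definition}
Let $\nu$ be generic and let $v_j\in P_j$ for $j\in J$. A necklace $\nu^*=(\bar a^*,\bar p^*)$ is obtained from $\nu$ by \emph{adding the chord} $\{v_j\}$ if it is almost generic at $J$, $d(\bar p^*)=ns-1$, and there is a bijection $U\to U^*$ taking $\{v_j\}$ to an edge, whose restriction to each $Q_l$ is an elementary map taking the $l$-th link to the $l$-th link.
\end{definition}

In this situation $d(U^*)=nms-1$. So, by Lemma \ref{support}, $U^*$ is strong and is a copy of $U$ with exactly one more edge.

\begin{observation}\label{exist}
Such a $\nu^*$ always exists. Choose a generic edge $\{v_j^*\}$, and any points $p_j^*$ with $\tp(p_j^*,v_j^*)=\tp(p_j,v_j)$ and $d(p^*_J)=ks-1$. Choose independent copies of the remaining points, and extend these choices to elementary maps on the sets $P_l$. By stationarity the maps are jointly elementary on each $P_{l-1}\cup P_l$. Extend them independently to the sets $Q_l$.

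Conversely, an almost generic necklace with a chord and with $d(\bar p^*)=ns-1$ is obtained in this way from a generic one: run the same construction starting from independent copies of all its points.
\end{observation}

\begin{prop}\label{jump}
For every $c$ there is $L$, independent of $n$, with the following property. Let $B$ be a layer of a generic necklace $\nu$ of length $n$, with $|B|\ge\sigma_n-c$. Let the indices in $J$ be at mutual distance at least $L$, let $v_j\in B\cap P_j$, and let $\nu^*$ be obtained by adding the chord $\{v_j\}$. Then $\sol(\bar a^*)>\sol_n$, and $\rk(\bar p^*)<n$.
\end{prop}

\begin{proof}
The second assertion follows from the first and Lemma \ref{ranks}(1), as $\nu^*$ is regular. For the first, put $\rho=(c+2)\Delta+2$ and take
\[
L>2(\rho+1)+2c_1+2(2\rho+1)\Delta+1.
\]

Let $E$ be the union of the supports of all solutions of $\bar a$. There is a chain of strong sets $\emptyset=E_0\subset E_1\subset\dots\subset E$ whose first $n$ steps add the sets $A_l$, and whose later steps each add a layer of one of these supports $U'$, over $E_{t-1}\cap U'$. By Observation \ref{free}, the edges added at such a step are edges of $U'$. In particular a vertex of $E_t\setminus E_{t-1}$ lies on at most $\Delta$ edges of $E_t$.

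Let $B$ be primitive over $S$. Let $W^-$ be the hypergraph obtained by attaching to $M\cup E$, freely, a new copy of $B$ over $M\cup S$. In the rest of the proof $B$ denotes this new copy. Let $W$ be $W^-$ with the chord added, and let $W_0=M\cup S\cup B\subseteq W$. Then $W_0\strong W$, and $W_0$ is isomorphic to the corresponding subset of $M\cup U^*$, which is strong. So $W_0\in\Cmu$ and $\emptyset\strong W$. The dimension of a subset of $S\cup B$ is the same in $W^-$ as in $U$.

We claim that $W\in\Cmu$. Suppose that $C_0,\dots,C_h$ are disjoint copies over $F$ in $W$, where $h=\mu(F,C_0)$. These sets, and $F$, may meet $M$.

\smallskip\noindent
\emph{Step 1: $F$ misses $B$.} Otherwise every $C_i$ meets $W_0$, because all edges meeting $B$ lie in $W_0$. If $F\subseteq W_0$, then all the copies lie in $W_0$, which is impossible. So $F_1=F\setminus W_0$ is non-empty.

If $C_i\not\subseteq W_0$, then by \eqref{prim} more than $|C_i\setminus W_0|$ edges inside $F\cup C_i$ meet $C_i\setminus W_0$. If $C_i\subseteq W_0$, then some edge inside $F\cup C_i$ meets both $C_i$ and $F_1$. All these edges are distinct, and none lies in $F$. Hence
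\[
\delta_0\Bigl(F\cup\bigcup_i C_i\Big/W_0\Bigr)\le\delta_0(F_1/F\setminus F_1)-(h+1)\le\delta_0(F)-h-1<0,
\]
contradicting $W_0\strong W$.

\smallskip\noindent
\emph{Step 2: exactly one copy meets $B$, and it contains the chord.} Since $M\cup E\in\Cmu$, we may assume that $Y=C_0\cap B$ is non-empty. Let $\EE$ be the set of edges inside $F\cup C_0$ that meet $Y$, other than the chord. By \eqref{prim}, at least $|Y|$ edges inside $F\cup C_0$ meet $Y$, and more if $Y\ne C_0$. As $B$ is primitive in $W^-$, an $\EE$-component $Y'\ne B$ of $Y$ meets at most $|Y'|-1$ edges from $\EE$. Comparing these counts shows that $Y$ contains the chord, that $Y$ is $\EE$-connected, and that $Y=C_0$ or $Y=B$. The same argument applies to any copy meeting $B$, so the other copies lie in $M\cup E$.

Since $Y$ is connected and contains all the $v_j$, it has dimension at least $L$ in $W^-$. So $|C_0|\ge L$, and $(F\cup C_0)\setminus M$ has $\delta\ge L-1$ in $W$. It follows that $F\not\subseteq M$, and that
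\[
h\ge\delta_0(F)=\delta_0(F\cup C_0)\ge L-1>\Delta.
\]

\smallskip\noindent
\emph{Step 3: another copy lies in a layer.} Let $t$ be least with $F\subseteq M\cup E_t$. Then $F$ has a vertex in $E_t\setminus E_{t-1}$, so by Observation \ref{copies} at most $\Delta$ of $C_1,\dots,C_h$ meet $M\cup E_t$. Say $C_1$ does not. By the same observation, $C_1$ is added in a single later step. As $|C_1|>\Delta$, it is contained in a layer of some support $U'$, and the edges inside $F\cup C_1$ meeting $C_1$ are edges of $U'$. In particular $|C_0|=|C_1|\le\sigma_n$, and therefore $|C_0\setminus Y|\le c$.

\smallskip\noindent
\emph{Step 4: a contradiction.} For $j\in J$ let $Z_j$ be given by Observation \ref{window} for $v_j$, $Y$, $\EE$ and $\rho$. As $Y$ is connected and reaches distance $L$, we have $\delta(Z_j)\ge\rho$. By \eqref{prim}, at least $\rho$ edges inside $F\cup C_0$ meet $Z_j$ and are not contained in $M\cup Z_j$. One of them is the chord, at most $2\Delta$ others meet $Y\setminus Z_j$, and at most $c\Delta$ meet $C_0\setminus(Y\cup M)$. By the choice of $\rho$, some edge from $\EE$ joins $Z_j$ to a vertex $f_j\in F\setminus M$. The position of $f_j$ in $U$ is within $\rho+1$ of $j$.

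Take distinct $j,j'\in J$. There is a path from $f_j$ to $f_{j'}$ through $Z_j$, the chord and $Z_{j'}$, of length at most $2(2\rho+1)\Delta+1$. The isomorphism $C_0\to C_1$ over $F$ takes it to a path from $f_j$ to $f_{j'}$ in $U'$. By Lemma \ref{align} the distance between $j$ and $j'$ is less than $L$. This contradiction proves that $W\in\Cmu$.

\smallskip\noindent
\emph{Step 5: counting.} By Fact \ref{hru}, the embedding of $W_0$ in $M\cup U^*$ extends to an embedding $\varphi\colon W\to\D$ with strong image.

A strong $Z\subseteq E$ with $\delta(Z)<L$ remains strong in $W$. Indeed, it is strong in $W^-$. So a superset $Z'$ with smaller $\delta$ in $W$ contains the chord, and has $\delta(Z')=\delta(Z)$ in $W^-$. Since $\delta(Z'\cap E)\ge\delta(Z)$, primitivity forces $B\subseteq Z'$. Then $\delta(Z')\ge L$ in $W^-$, which is absurd.

So $\varphi$ is elementary on subsets of $E$ of dimension less than $L$. This covers the set $Q'_l$ of any solution, and the set $P'_l\cup P''_l$ of any two solutions. Hence $\varphi$ takes the solutions of $\bar a$ to $\sol_n$ distinct solutions of $\bar a^*$.

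None of them is $\bar p^*$. For if $p_j^*=\varphi(p'_j)$, with $j\in J$, then there is $Z\subseteq W\setminus M$ containing $P'_j$ and $v_j$ with $\delta(Z)=s$. As $\delta(Z\cap E)\ge s$, the non-empty set $Z\cap B$ has $\delta(Z\cap B/S)\le0$, so it contains the chord. Then the whole chord of $\nu^*$ lies in $\acl(p^*_j)$, contradicting the pairwise independence of the points of $\nu^*$.
\end{proof}

\section{Recovering Hrushovski's strongly minimal set}\label{recover}

\subsection{$X$ is one-dimensional}

\begin{prop}\label{dimone}
We have $s=1$. Moreover, there is a type $q(p,v)$ of $\D$, with $p\in X$ interalgebraic with the vertex $v\notin M$, such that $p_1,\dots,p_k$ are $\N$-dependent whenever $\{v_1,\dots,v_k\}$ is a generic edge and $q(p_j,v_j)$ holds for all $j$.
\end{prop}

\begin{proof}
Take a layer $B$ of size $\sigma_n\ge n$. Being primitive it is connected, so it meets at least $n/\Delta-1$ of the sets $P_l$. There are only finitely many types $\tp(p,v)$ with $p$ coherent and $v\in P(p)$. So for large $n$ we find $J$ and $v_j\in B\cap P_j$ as in Proposition \ref{jump}, with $c=0$, such that all $(p_j,v_j)$ have the same type $q$. Adding the chord gives
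\[
ns-1=d(\bar p^*)\le s\cdot\rk(\bar p^*)\le s(n-1),
\]
so $s=1$. The points outside $J$ are independent over $p^*_J$, so $p^*_J$ is $\N$-dependent. By Observation \ref{exist}, $p^*_J$ can be any tuple as in the statement.
\end{proof}

We use $q$ to choose a better family of curves. Take independent vertices $x,\bar u,\bar w$, where $\bar u$ and $\bar w$ have length $k-2$. Choose $z$ and $y$ so that $\{x,z\}\cup\bar u$ and $\{z,y\}\cup\bar w$ are edges. These vertices form a strong set with just these two edges. For each of its vertices $v$ choose $\tilde v\in X$ with $q(\tilde v,v)$, and let $a$ list the points chosen for $\bar u\bar w$. By Proposition \ref{dimone}, $(a,\tilde x,\tilde y)$ is coherent of rank $m+1$, where now $m=2(k-2)$. We call it a \emph{pure link}.

\begin{lemma}
The $\N$-type of $(a,\tilde x,\tilde y)$ is a family of curves.
\end{lemma}

\begin{proof}
Only the condition on the canonical base needs proof. Take $h>m$ independent copies of the configuration over $\acl(a)$. The set $\bar u\bar w\cup\{x_t,z_t,y_t:t\le h\}$ is strong, with $\delta=m+h$. A subset containing all the $x_t,y_t$ and omitting a vertex of $\bar u\bar w$ has at most one edge for each $z_t$ it contains, so it has $\delta\ge2h>m+h$. Hence $\bar u\bar w\subseteq\cl\{x_t,y_t:t\le h\}$. By coherence, $a$ is $\N$-algebraic over the Morley sequence $(\tilde x_t,\tilde y_t)_{t\le h}$. It is also independent from this sequence over the canonical base.
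\end{proof}

From now on $r$ is this family, and the notation of Section \ref{construction} refers to it.

\subsection{$\N$ detects edges}

Let $(a,x,y)$ be a coherent link, with associated sets $A_0=A(a)$, $P=P(x)$, $P'=P(y)$ and $Q$. Put $H=\cl(A_0\cup P\cup P')\setminus(A_0\cup P\cup P')$. A \emph{cross edge} is an edge of $A_0\cup P\cup P'\cup H$ which is not an edge of $A_0$, of $P$ or of $P'$. Let $\partial_x\subseteq P$ and $\partial_y\subseteq P'$ be the sets of vertices lying on cross edges.

By Observation \ref{free}, replacing $A_0,P,P'$ by $\acl(a),\acl(x),\acl(y)$ changes neither $H$ nor the cross edges. So $H$, $\partial_x$ and $\partial_y$ depend only on these three closed sets. For the pure link above, $H=\{z\}$, $\partial_{\tilde x}=\{x\}$ and $\partial_{\tilde y}=\{y\}$.

For $C\subseteq Q\setminus A_0$ put $\beta(C)=\delta(C/A_0)-\delta(C\cap P)-\delta(C\cap P')$. Adding vertices of $P\cup P'$ to $C$ cannot increase $\beta$, so
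\[
\beta(C)\ge\delta(A_0\cup P\cup P'\cup C)-(m+2)\ge-1.
\]
If $\beta(C)=-1$, then $A_0\cup P\cup P'\cup C$ is strong, and $C\supseteq H\cup\partial_x\cup\partial_y$. Conversely, $\beta(C)=-1$ when $H\cup\partial_x\cup\partial_y\subseteq C\subseteq H\cup P\cup P'$. In particular $\partial_x\ne\emptyset$, for otherwise $\delta(H\cup P'/A_0)=0$ and $y\in\acl(a)$. Likewise $\partial_y\ne\emptyset$. Finally, $\beta(C)\ge1$ if $C$ is non-empty and misses $P\cup P'$.

\begin{definition}
In a necklace with coherent links, let $H_l$ be the set $H$ of the $l$-th link. Let $K_l\subseteq P_l$ be the closure of the union of the sets $\partial_{p_l}$ of the two links at $p_l$. The \emph{core} of the necklace is $K=\bigcup_l(H_l\cup K_l)$.
\end{definition}

\begin{lemma}\label{core}
If the core of an almost generic necklace contains no chord, then it is primitive over $A$. In a generic necklace, every layer other than the core has at most $\Delta$ vertices.
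\end{lemma}

\begin{proof}
For $C\subseteq U\setminus A$ containing no chord, Lemma \ref{support} gives
\[
\delta(C/A)=\sum_l\delta(C\cap P_l)+\sum_l\beta(C\cap Q_l).
\]
Thus $\delta(K/A)=0$. Suppose $C\ne\emptyset$ and $\delta(C/A)\le0$, and let $I=\{l:\beta(C\cap Q_l)=-1\}$. Then $I\neq\emptyset$. For $l\in I$ the set $C$ meets both $P_{l-1}$ and $P_l$, so the first sum would exceed $|I|$ unless $I=\mathbb Z/n$. Hence $I=\mathbb Z/n$, and each $C\cap P_l$ has $\delta=1$ and is strong. So $C\supseteq K$. This proves the first assertion.

Now let $B$ be a layer over $S$ in a generic necklace. By the above $K\subseteq S\cup B$. If $K$ misses $S$ then $B=K$. Otherwise $K\subseteq S$. Then $S\cap Q_l$ and $(S\cup B)\cap Q_l$ are both strong of dimension $m+1$, so $\delta(B\cap Q_l/S)\le0$. Hence $B$ is contained in any $Q_l$ that it meets.
\end{proof}

Let $L$ be given by Proposition \ref{jump} for $c=4k\Delta$. Fix $n=kL$ and $J=\{L,2L,\dots,kL\}$. By Lemma \ref{core}, $\sigma_n$ is the size of a core.

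\begin{definition}
A \emph{germ} with \emph{centre} $p$ is a tuple $g=(a,x,p,a',y)$ of rank $2m+1$ such that $(a,x,p)$ and $(a',p,y)$ are links. If $g$ is coherent, $K(g)$ is the closure of the union of the two sets $\partial_p$.

A $k$-tuple of germs is \emph{ramified} if its centres have rank $k-1$, any $k-1$ of them are $\N$-independent, and the germs occur, centred at the indices in $J$, in a regular necklace of length $n$ with $\rk(\bar p)=n-1$ and $\sol(\bar a)>\sol_n$.
\end{definition}

Being ramified is a property of the $\N$-type of the tuple, and implies that it has rank $k(2m+1)-1$.

\begin{prop}\label{test}
Let $g_1,\dots,g_k$ be coherent germs with $d(g_1,\dots,g_k)=k(2m+1)-1$, whose centres are dependent, any $k-1$ of them being independent. The tuple is ramified if and only if some edge has a vertex in each $K(g_j)$.
\end{prop}

\begin{proof}
Suppose there is such an edge. Take a generic necklace whose core has size $\sigma_n$, and delete the links $j-1,j,j+1,j+2$ for all $j\in J$. We may assume that what remains is independent from the germs. Insert the germs at the indices in $J$, and join them to the remaining arcs by independently chosen coherent links. The result $\nu^*$ is almost generic, with $d(\bar p^*)=n-1$.

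By Observation \ref{exist}, $\nu^*$ is obtained from a generic necklace by adding a chord inside its core. That core has size at least $\sigma_n-4kΔ$, as it is unchanged outside the $4k$ replaced links. By Proposition \ref{jump}, $\nu^*$ witnesses that the tuple is ramified.

Conversely, suppose the tuple is ramified. It is then coherent, so we can choose a coherent witness $(\bar a,\bar p)$, which is almost generic at $J$. We assume that its core $K$ contains no chord, and show that $\sol(\bar a)\le\sol_n$.

We have $d(\bar a)=\rk(\bar a)=nm-1$. By Lemma \ref{ranks}(1), no solution $\bar p'$ has $\rk(\bar a,\bar p')=nm$. So all solutions lie in $\acl_\N(\bar a)$. In particular there are finitely many, their links are coherent, and $d=\rk$ on all tuples formed from them and $\bar a$. Call two solutions \emph{parallel} if their $l$-th points are interalgebraic for every $l$. Parallel solutions have the same sets $H_l$ and $K_l$.

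\smallskip\noindent
\emph{Claim: if the core $K'$ of a solution $\bar p'$ meets $\cl(A)$, then $\bar p'$ is parallel to $\bar p$.}

Let $u\in K'\cap\cl(A)$. By the last assertion of Lemma \ref{support}, $u\in\acl(a_{l'},\bar p)$ for some $l'$. Also $u\in Q'_l\setminus A_l$ for some $l$, so $p'_l\in\acl(a_l,u)$. By Lemma \ref{ranks}(2), for $i\ne l,l'$ the point $p'_l$, and hence all of $\bar p'$, is algebraic over $\bar a_{\ne i}$.

Consider any $i$ with $\bar p'\in\acl(\bar a_{\ne i})$, and argue in $\N$. Put $\pi=(p_{i-1},p_i)$ and $\pi'=(p'_{i-1},p'_i)$. Let $b$ be an independent realisation of $\stp_\N(a_i/\bar a_{\ne i})$, a type of rank $m-1\geq 1$. Then $(b,\pi)$ and $(b,\pi')$ are links. So $\pi'\in\acl_\N(a_i,b)$ by \eqref{cb}. The pair $(a_i,b)$ has rank $2(m-1)$ both over $\bar a_{\ne i}$ and over $\pi$, so it is independent from $\bar a_{\ne i}$ over $\pi$. Therefore $\pi'\in\acl(\pi)$.

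Applying this to two consecutive indices $i,i+1\notin\{l,l'\}$ gives
\[
p'_i\in\acl(p_{i-1},p_i)\cap\acl(p_i,p_{i+1})=\acl(p_i).
\]
By Lemma \ref{ranks}(2), $\bar p'$ is now algebraic over $\bar a_{\ne i'}$ for every $i'$. So the last conclusion holds at every index, which proves the claim.
\smallskip

Let $E$ be the union of $A$ and the cores of all solutions. We have $\delta(A)=nm=d(A)+1$. If $M\cup A$ were not strong in $M\cup E$, then $E$ would contain $\cl(A)$. By the claim we would have $\cl(A)\subseteq A\cup K$, contradicting Lemma \ref{core}. Hence, if $\varphi$ embeds $M\cup E$ in $\D$ over $M$ with strong image, then $\varphi(A)$ has dimension $nm$. The map $\varphi$ is elementary on every strong subset of $E$. So it takes $\bar a$ to a tuple $\bar a^\circ$ with $\sol(\bar a^\circ)=\sol_n$.

It remains to map the solutions of $\bar a$ injectively to those of $\bar a^\circ$. For each parallel class, with sets $H'_l$ and $K'_l$, extend $\varphi\restriction K'_l$ to an elementary map $\varphi_l$ on $\acl(K'_l)$. The set $Z=A_l\cup H'_l\cup K'_{l-1}\cup K'_l$ has $\delta=m+1$, so it is strong. It meets $\acl(K'_{l-1})$ and $\acl(K'_l)$ exactly in $K'_{l-1}$ and $K'_l$. By Observation \ref{free}, the union of $\varphi\restriction Z$, $\varphi_{l-1}$ and $\varphi_l$ is an isomorphism between strong sets, so it is elementary. Thus $(\varphi_l(p'_l))_l$ is a solution of $\bar a^\circ$ for every $\bar p'$ in the class.

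This assignment is injective on each class. For two different classes there is $l$ such that $K'_l$ and $K''_l$ are independent. Their union is strong, so their images are independent too, and the resulting solutions differ.
\end{proof}

\subsection{$\N$ interprets the vertices}

\begin{prop}\label{vertices}
There are a set $V$ definable in $\N^{eq}$ and an $M$-definable bijection $V\to\D$ under which some $\N$-definable relation differs from $R$ by a set of dimension at most $k-2$.
\end{prop}

\begin{proof}
Take two pure links, independent over a common point $p$, which is $\tilde v$ for the same vertex $v$ in both. They form a coherent germ $g_0$ with $K(g_0)=\{v\}$. Call the conjugates of $g_0$ in $\D$ \emph{pure germs}; there is one at every vertex outside $M$. In this proof all germs realise $\tp_\N(g_0)$.

For a germ $g$, let $\SSS(g)$ be the set of global non-forking extensions of the types $\stp_\N(g_2,\dots,g_k/g)$ with $(g,g_2,\dots,g_k)$ ramified. This definition is invariant under automorphisms of $\N$.

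For a vertex $v\notin M$, say that $\bar g=(g_2,\dots,g_k)$ is \emph{attached at} $v$ if the $g_j$ are independent coherent germs and $\{v,v_2,\dots,v_k\}$ is an edge for some $v_j\in K(g_j)$. Such tuples exist, have dimension $(k-1)(2m+1)-1$ over $v$, and have finitely many types over $\acl(v)$. Let $\SSS_v$ be the finite non-empty set of the restrictions to $\N$ of the global non-forking extensions of these types. We claim that, for coherent $g$,
\begin{equation}\label{union}
\SSS(g)=\bigcup_{v\in K(g)}\SSS_v,\qquad\text{and }\ \SSS(g)\cap\SSS_v=\emptyset\ \text{ for }v\notin K(g).
\end{equation}

Let $\bar g$ be attached at $v$ and independent from $g$ over $v$. If $v\in K(g)$, then $(g,\bar g)$ is ramified by Proposition \ref{test}. Comparing ranks gives $\SSS_v\subseteq\SSS(g)$. In the other direction, realise a member of $\SSS(g)$ with maximal dimension over a model containing $g$. By Proposition \ref{test} the realisation is attached at some $v\in K(g)$, so the member lies in $\SSS_v$.

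For the second part, suppose that the member of $\SSS_v$ given by $\bar g$ lies in $\SSS(g)$. Then $(g,\bar g)$ is ramified and coherent. So there is an edge $\{v',v'_2,\dots,v'_k\}$ with $v'\in K(g)$ and $v'_j\in K(g_j)$. Now $v'\in\acl(g)\cap\acl(\bar g)\subseteq\acl(v)$. If $v'\ne v$, then two different edges meet each of $\acl(v),\acl(v_2),\dots,\acl(v_k)$, forcing $d(v,v_2,\dots,v_k)\le k-2$. So $v=v'\in K(g)$, and \eqref{union} is proved.

Thus, for coherent germs, $\SSS(g')\subseteq\SSS(g)$ if and only if $K(g')\subseteq K(g)$. There is no germ $g'$ with $\SSS(g')\subsetneq\SSS(g_0)$: we could take it coherent, by moving it in $\N$ over $g_0$, and then $K(g')$ would be empty. By invariance the same holds for every germ in place of $g_0$. Comparing a coherent $g$ with a pure germ at a vertex of $K(g)$, we see that $K(g)$ is a singleton $\{v(g)\}$.

Let $e(g)\in\N^{eq}$ be a code for the finite set $\SSS(g)$. It is $\N$-definable over $g$. For coherent germs, $e(g)=e(g')$ if and only if $v(g)=v(g')$. So $e(g)$ has rank $1$. Every realisation of its $\N$-type is non-algebraic, hence coherent, hence of the form $e(g')$ with $g'$ coherent. Therefore $e(g)\mapsto v(g)$ is an $\mathrm{Aut}(\D/M)$-equivariant bijection from the generic elements of a strongly minimal set of $\N^{eq}$ onto $\D\setminus M$. By compactness it is given by an $M$-definable bijection between cofinite subsets. Adding finitely many points, we obtain $V$ and the bijection $V\to\D$.

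Identify $V$ with $\D$, and let $\bar v$ be a generic edge. Pure germs at its vertices, chosen independently over it, form a ramified tuple $\bar g$. In particular $\rk(\bar v)=k-1$. If $\bar v'$ is a coherent tuple with the same $\N$-type, choose a coherent $(\bar v',\bar g')$ with the $\N$-type of $(\bar v,\bar g)$. By Proposition \ref{test}, $\bar v'$ is an edge. So an $\N$-formula of rank $k-1$ and degree $1$ satisfied by $\bar v$ is as required.
\end{proof}

\subsection{From generic edges to all edges}

Edges of small dimension are invisible to the preceding argument. We recover them by counting cycles once more, this time in $\D$ itself.

\begin{prop}\label{exact}
Let $\N'$ be a reduct of $\D$, defined over $M$, in which the elements of $M$ are named. If $\N'$ defines, over $M$, a relation differing from $R$ by a set of dimension at most $k-2$, then it defines $R$.
\end{prop}

In this subsection vertices may lie in $M$. Let $\Phi\subseteq M$ be finite. Call a symmetric $M$-definable relation $R'$ on $\D\setminus\Phi$ \emph{$\Phi$-accurate} if it agrees with $R$ on all tuples $(x,\bar y)$ from $\D\setminus\Phi$ with $d(\bar y/x)\ge k-2$.

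Let $n\ge3k$, and let $\bar u=(\bar u_l)_{l\in\mathbb Z/n}$ consist of disjoint $(k-2)$-tuples. The \emph{cycle} over $\bar u$ has new vertices $w_l$ and exactly the edges $\{w_{l-1},w_l\}\cup\bar u_l$. This is a minimal pair; let $\mu_n$ be the value of $\mu$ on it. An \emph{$R'$-solution} of $\bar u$ is a tuple $\bar w'$ of distinct vertices outside $\bar u$ with $R'(w'_{l-1},w'_l,\bar u_l)$ for all $l$.

Let $J\ne\emptyset$ be a set of indices at mutual distance at least $3$, let $w_j^-,w_j^+\in\D$ be arbitrary for $j\in J$, and let $M'$ be their algebraic closure together with $M$. Choose $w_l$, for $l\notin J$, and the first $k-3$ coordinates of each $\bar u_l$, all independent over $M'$. Put $w_l^\pm=w_l$ for $l\notin J$, and choose the last coordinate of $\bar u_l$ so that $\{w^+_{l-1},w^-_l\}\cup\bar u_l$ is an edge. We call this a \emph{test configuration}. It is \emph{closed} if $w_j^-=w_j^+=:w_j$ for all $j\in J$ and these vertices are distinct.

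\begin{lemma}\label{cycle}
If $R'$ is $\Phi$-accurate, then in a test configuration $\bar u$ has exactly $\mu_n+\varepsilon_1-\varepsilon_2$ $R'$-solutions. Here $\varepsilon_1=1$ if the configuration is closed and $w_J$ avoids $\Phi$, and $\varepsilon_2=1$ if it is closed and $w_J$ contains no edge. Otherwise they are $0$.
\end{lemma}

\begin{proof}
Adding the last coordinates one at a time shows that $U_0=M'\cup\{w_l:l\notin J\}\cup\bar u$ is strong, and that the $n$ chosen edges are its only edges outside $M'$. Any one of these edges contains some $w_l$ with $l\notin J$, and any two contain at least two. Computing $\delta_0$ in $U_0$, we see that any two of the tuples $\bar u_l$ together have dimension $2(k-2)$ over $M'$.

Put $M_l=\acl(M'\bar u_l)$, including $M'$. Then $M_l\cap M_i=M'$ for $l\ne i$. The same computation shows that $w_i\in M_l$, for $i\notin J$, only if $w_i$ is an end of the $l$-th edge and the other end has its index in $J$. By Observation \ref{free}, $U=U_0\cup\bigcup_lM_l$ is strong, and each of its edges lies in $U_0$ or in some $M_l$.

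If $x\in M'$ or $x\notin M_l$, then $d(\bar u_l/x)=k-2$. So $R'$ and $R$ agree on any tuple $(x,y,\bar u_l)$ avoiding $\Phi$, unless $x,y\in M_l\setminus M'$.

Let $\bar w'$ be an $R'$-solution. It is contained in $U$ or disjoint from $U$, for otherwise its vertices outside $U$ would have negative $\delta_0$ over $U$. If it is disjoint from $U$, then it is a copy of the cycle, and every copy disjoint from $U$ arises from exactly one $R'$-solution. By Observation \ref{copies} these copies are pairwise disjoint.

Suppose $\bar w'\subseteq U$. Each pair $\{w'_{l-1},w'_l\}$ either lies in $M_l$ or equals $\{w^+_{l-1},w^-_l\}$. Comparing consecutive pairs, each $w'_l$ lies in $M'$ or equals $w_l$ with $l\notin J$. In particular all the tuples $(w'_{l-1},w'_l,\bar u_l)$ are edges.

If $w'_l\in M'$, then $w'_{l+1}\notin M'$, because $\bar u_{l+1}$ is independent over $M'$. So $w'_{l+1}=w_{l+1}\in M_{l+1}$, and $l\in J$. Moreover $w'_l=w_l^+$, as two edges through $w_{l+1}\bar u_{l+1}$ and $M'$ would make $\bar u_{l+1}$ dependent over $M'$. Symmetrically $w'_l=w_l^-$. So the configuration is closed and $\bar w'=\bar w$. It follows that $U$ contains exactly $\varepsilon_1$ $R'$-solutions. Applying all this to $R$ itself, every copy of the cycle over $\bar u$ is disjoint from $U$ or equal to $\bar w$, and $U$ contains exactly $\varepsilon_2$ copies.

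It remains to see that the total number of copies is $\mu_n$. If there are fewer, attach a new one freely to a finite $S\strong\D$ containing $\bar u$ and all of them. By Fact \ref{hru} the result is not in $\Cmu$, so it has $h+1$ disjoint copies of some minimal pair over a base $F$, with $h=\mu(F,C)\ge\delta_0(F)$. If $F\subseteq S$, then one of these copies is the new cycle and $F=\bar u$, which is impossible. So $F$ contains a new vertex. The copies use $h+1$ of the two edges through that vertex. Thus $F$ and the copies together contain $h+1\le2$ of the tuples $\bar u_l$. Their union has dimension at least $h+1$, but has $\delta_0\le\delta_0(F)\le h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
We may assume that the given relation is symmetric. Let $\Phi$ be the finite set of $x$ over which its difference with $R$ has a fibre of dimension at least $k-2$. Its restriction $R'$ to $\D\setminus\Phi$ is $\Phi$-accurate.

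\smallskip\noindent
\emph{Step 1: if $\N'$ defines a $\Phi$-accurate $R'$, then it defines $R$ on $\D\setminus\Phi$.} By compactness it suffices to show that two $k$-tuples $\bar x,\bar x'$ of distinct vertices outside $\Phi$, with the same $\N'$-type, agree on $R$. Take a closed test configuration with $w_J=\bar x$. Its $n$ edges satisfy $R'$.

Choose the independent vertices of a test configuration over $\bar x'$. As $\N'$ is strongly minimal, this preserves equality of $\N'$-types. Then choose the last coordinates of the $\bar u'_l$ so as to preserve it as well. The resulting $n$ tuples satisfy $R'$, so by accuracy they are edges, and we have a closed test configuration with $w'_J=\bar x'$. The numbers of $R'$-solutions of $\bar u$ and $\bar u'$ are equal. By Lemma \ref{cycle} this number is $\mu_n+1$ if $w_J$ is an edge, and $\mu_n$ if not.

\smallskip\noindent
\emph{Step 2: $\N'$ defines an $\emptyset$-accurate relation.} By Step 1 we may take $R'$ to be the restriction of $R$ to $\D\setminus\Phi$. For $b\in\Phi$ let $\Lambda_b$ be the set of $\bar y\in(\D\setminus\Phi)^{k-1}$ with $R(b,\bar y)$. It has dimension $k-2$ and a unique generic type. By Observation \ref{copies}, $\bigcup_b\Lambda_b$ is the set of tuples of distinct vertices having fewer than $\mu_e$ completions in $R'$. So it is $\N'$-definable.

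Suppose the generic types of $\Lambda_b$ and $\Lambda_{b'}$ agree in $\N'$. Take a test configuration with $J=\{j\}$ and $w_j^-=w_j^+=b$. The tuples $(w_{j-1},\bar u_j)$ and $(w_{j+1},\bar u_{j+1})$ are independent generic points of $\Lambda_b$. By stationarity, replacing the second by an independent generic point of $\Lambda_{b'}$ preserves their joint $\N'$-type. Continuing as in Step 1, we get a test configuration with $w_j^-=b$ and $w_j^+=b'$, and with the same number of $R'$-solutions. By Lemma \ref{cycle} the first number is $\mu_n-1$, and the second is $\mu_n$ unless $b=b'$. So $b=b'$.

Hence $\N'$ defines symmetric sets $\Lambda'_b\subseteq(\D\setminus\Phi)^{k-1}$ differing from $\Lambda_b$ in dimension less than $k-2$. Add to $R'$ all permutations of the tuples $(b,\bar y)$ with $\bar y\in\Lambda'_b$. An edge with two vertices in $\Phi$ has dimension less than $k-2$. So the new relation agrees with $R$ on all tuples of dimension at least $k-2$, and is $\emptyset$-accurate.

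\smallskip
Applying Step 1 with $\Phi=\emptyset$ finishes the proof.
\end{proof}

\subsection{The geometry of $\N$}

\begin{proof}[Proof of the Theorem]
Item (1) is Proposition \ref{dimone}, and item (2) follows from Propositions \ref{vertices} and \ref{exact}.

For (3), identify $V$ with $\D$. The centre of a coherent germ $g$ is $\N$-interalgebraic with $e(g)$. So there is an $\N$-definable finite-to-finite correspondence $\Theta$ between cofinite subsets of $X$ and $V$. Let $x\sim x'$ if $\Theta(x)=\Theta(x')$. The classes are finite, and $X/{\sim}$ is $\N$-definably a family of finite subsets of $V$. By (2), every $\D$-definable relation on such a family is $\N$-definable.

Finally, choose a finite $B\subseteq X$ over which the original structure $\N$ defines $V$, $R$ and $\Theta$. Choose a finite $O\subseteq\D$ over which $\N$, $B$ and the bijection $V\to\D$ are defined. Add to $B$ the points that are $\Theta$-related to $O$. Then algebraic closure in $\N$ over $B$ and in $\D$ over $O$ agree on $X\cup V$, and $\Theta$ induces an isomorphism of the localised geometries.
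\end{proof}

\begin{proof}[Proof of the Corollary]
(a) A strongly minimal set with the geometry of $\D$ is not disintegrated, so the theorem applies to it. More generally, a structure interpretable in $\D$ has finite Morley rank. If it is not one-based, then by results of Buechler \cite[Chapter 2]{Pil} it interprets a non-locally modular strongly minimal set.

(b) The geometry of the countable saturated model of $T_\mu$ is locally isomorphic to that of $\mathbb M_k$ \cite[Theorem 3.1]{EF2}. The geometries of $\mathbb M_k$ and $\mathbb M_{k'}$ are not disintegrated and are not locally isomorphic \cite{EF1}. Now apply item (3) of the theorem.

(c) Each $T_\mu$ is minimal by the theorem. By Lemma \ref{cycle}, with $R'=R$ and $|J|=1$, the theory $T_\mu$ determines the numbers $\mu_n$. So there are $2^{\aleph_0}$ theories $T_\mu$. Being $\omega$-stable in a finite language, each of them interprets only countably many of the others. By the theorem, two of them interpreting a common non-disintegrated strongly minimal theory interpret each other. So interpretability is an equivalence relation with countable classes on these theories, and each member of a countable list is interpreted by only countably many of them.
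\end{proof}

\end{document}
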